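# Boolean matrices and the singularities of algebraically solvable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider integrable Hamiltonian systems whose phase variables are polynomials in radicals, each depending on one separated variable. Kharlamov's Boolean matrix gives the number of connected components of their integral manifolds. We prove that, under explicit conditions and for any number $n$ of degrees of freedom, this matrix and the arrangement of the roots determine the whole Liouville foliation near an integral surface. All Betti numbers of the surface are found. We then determine exactly which singularities are produced by double roots in the non-splitting case. When each variable meets one double root, the saddle singularities of rank zero are classified by binary codes of length $2n$. There are exactly 33 of them for $n=2$, and $2^{n^2+O(n\log n)}$ in general. The classification remains valid when pairs of separated variables collide.

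**Keywords:** algebraic separation of variables, Liouville foliation, Boolean functions, atoms, saddle singularities

**MSC:** 37J35, 70E17, 70G40

## 1. Introduction

An explicit solution by separation of variables describes each integral surface as a branched covering of a box. The sheets correspond to the signs of certain radicals. Kharlamov [1, 2] recorded in a binary matrix how these signs enter the phase variables. His main theorem states that the number of components over a box is $2^{P-Q}$, where $P$ and $Q$ are read from a canonical form of the matrix. In [1] the type of a critical surface is then inferred case by case, by comparing the numbers of components before, at and after a bifurcation. The gluing invariants are left aside.

The closest later work known to us is that of Nikolaenko [3]. By analysing a matrix of the same kind, he classified the simplest three-dimensional singularities of regular algebraically separable systems with two degrees of freedom. In our setting this case is item (a) of Theorem 5, for which we claim no novelty.

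There is also a general theory that makes no use of separation. Zung [5] proved that a non-degenerate non-splitting singularity is an almost direct product of the simplest ones. Oshemkov [6, 7] constructed a complete invariant of saddle singularities of rank zero. For two degrees of freedom there are 4 such singularities with one equilibrium (Lerman and Umanskii) and 39 with two (Bolsinov, Matveev). For three degrees of freedom there are 32 with one equilibrium (Kalashnikov); see [4, Ch. 9] and [8]. This theory does not say which singularities separation of variables can produce, or how to read them from the formulas.

We answer these two questions for any number of degrees of freedom and any rank, under the conditions of Section 2.1. Theorems 1 and 2 describe the foliation and the Betti numbers for roots of any multiplicity. The number $2^{P-Q}$ is the constant term of the resulting Poincaré polynomial. Theorem 3 gives the exact list of non-splitting singularities caused by double roots, and realizes each of them.

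Call a singularity simple if each variable meets at most one double root. Theorem 4 gives a complete invariant of simple saddle singularities of rank zero. It follows that the simple singularities include all 4 of the first list above, exactly 11 of the 39, and exactly 31 of the 32. Theorem 6 extends the classification to collisions of separated variables, where the coefficients of the solution have poles.

Two ideas are borrowed. The proof of Theorem 2 is the decomposition by characters used for real toric spaces by Suciu and Trevisan [9] and by Choi and Park [10]. The proof of Theorem 4 uses Zung's minimal model of an almost direct product [5; 4, Ch. 9]. The limits of the method are stated in Remark 2.

## 2. Formalization of the problem

### 2.1. Basic notions

Let $\mathcal F:\mathcal P\to\mathbb R^n$ be the integral map of an integrable Hamiltonian system on a $2n$-dimensional manifold. The leaves of the Liouville foliation are the components of the level sets of $\mathcal F$. A *singularity* is the germ of this foliation at a compact leaf. Two singularities are *equivalent* if a homeomorphism of the germs takes leaves to leaves. Atoms are named as in [4].

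Suppose that on the level $\mathcal F=\mathbf f$ the equations separate:
$$
\frac{ds_i}{d\tau}=\sqrt{V_i(s_i;\mathbf f)},\qquad i=1,\dots,n. \tag{2.1}
$$
The basic radicals are $R_{i\gamma}=\sqrt{p_{i\gamma}(s_i;\mathbf f)}$, and there are $N$ of them. Each radicand is a real polynomial in $s_i$ with coefficients smooth in $\mathbf f$.

Fix $\mathbf f^0$ and a box $\Pi=I_1\times\dots\times I_n$. Here $I_i$ is a compact component, a segment or a point, of the set where all $p_{i\gamma}(\,\cdot\,;\mathbf f^0)\ge0$. We assume that $V_i$ is a product of radicands, including all those that vanish somewhere on $I_i$. The product of the corresponding radicals is denoted by $v_i$. As in [1], the radicals that vanish somewhere on $\Pi$ form the *second group*, and the others form the *first group*.

Take slightly larger intervals $J_i\supset I_i$ and a small ball $D\ni\mathbf f^0$, and put
$$
X=\{(\mathbf f,\mathbf s,R):\ \mathbf f\in D,\ s_i\in J_i,\ R_{i\gamma}^2=p_{i\gamma}(s_i;\mathbf f)\}.
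$$
The projection $X\to D$ is proper. Let $\mathcal B=\{0,1\}$ be the field of two elements. The group $\mathcal B^N$ acts on $X$ by changing the signs of the radicals.

The phase variables are given by the *superstructure*
$$
\Phi=\mathbf a+\sum_j\mathbf b_jZ_j. \tag{2.2}
$$
The $Z_j$ are monomials in the radicals, and $\mathbf a,\mathbf b_j$ are continuous in $(\mathbf s,\mathbf f)$. The rows of the *Boolean matrix* $C$ are the exponents of the $Z_j$ modulo 2. The map $\Phi$ is invariant under $K=\ker C$. We write $C''$ for the block of $C$ formed by the columns of the second group.

**Definition 1.** The box $\Pi$ is *tame* if the following conditions hold.

(i) At each point of $X$, the radicands that vanish have independent differentials in $(\mathbf s,\mathbf f)$.

(ii) $\Phi(X)\subset\mathcal P$, $\ \mathcal F\circ\Phi=\mathbf f$, and the point $\Phi(y)$ determines $\mathbf s(y)$.

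(iii) For $y$ in a dense subset of $X$, the equality $\Phi(gy)=\Phi(y)$ implies $g\in K$.

(iv) For $y$ in a dense subset of $X$, the value of $ds_i/d\tau$ at $\Phi(y)$ is $v_i(y)$.

Conditions (ii) and (iv) say that (2.2) is a solution of the problem. Condition (iii) is the requirement on the monomials made in [1]. Condition (i) is automatic for simple roots, and for multiple roots it is a transversality condition. By (iv), the group $K$ preserves each $v_i$.

### 2.2. The neighbourhood of an integral surface

Condition (iii) says nothing about the critical points. The following lemma supplies this information.

**Lemma 1.** *Let a finite group $K$ act on an oriented $2n$-manifold $M$, preserving orientation. Let $\Phi:M\to\mathcal P$ be continuous and $K$-invariant, with finite fibres. Suppose that $K$ acts freely on a dense open invariant set $M'$, and that $\Phi^{-1}(\Phi(y))=Ky$ for $y\in M'$. Then $\Phi$ induces an open embedding of $M/K$.*

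*Proof.* Let $y\in M$ have stabilizer $S$. Take an arbitrarily small $S$-invariant neighbourhood $U$ of $y$ such that $gU\cap U=\varnothing$ for $g\notin S$ and $\Phi(y)\notin\Phi(\partial U)$. Take a ball $O\ni\Phi(y)$ disjoint from $\Phi(\partial U)$. The degree of $\Phi|_U$ over $O$ is defined.

Choose $y'\in U\cap M'$ with $\Phi(y')\in O$. The preimages of $\Phi(y')$ in $U$ form the orbit $Sy'$. The map $\Phi$ is injective near $y'$, so its local degree there is $\pm1$. The local degree is the same along the orbit, because $S$ preserves orientation. Thus the degree is $\pm|S|\ne0$, and $O\subset\Phi(U)$. Hence $\Phi$ is open.

Suppose that $\Phi(y_1)=\Phi(y_2)$ and $y_2\notin Ky_1$. Choose neighbourhoods $U_1,U_2$ with $KU_1\cap U_2=\varnothing$. The open set $\Phi(U_1)\cap\Phi(U_2)$ contains the image of a point of $U_1\cap M'$. The fibre through this point lies in $KU_1$ and meets $U_2$, a contradiction. ∎

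**Theorem 1.** *For a tame box, $\Phi$ induces a homeomorphism over $D$ from $X/K$ onto a union of connected components of $\mathcal F^{-1}(D)$.*

*Proof.* By (i), $X$ is a smooth $2n$-manifold, and the radicals vanishing at a point are part of a coordinate system there. Since $dp=2R\,dR$, the form
$$
\frac{df_1\wedge\dots\wedge df_n\wedge ds_1\wedge\dots\wedge ds_n}{v_1\cdots v_n} \tag{2.3}
$$
extends to a volume form on $X$. It is $K$-invariant.

By (ii), each fibre of $\Phi$ lies in one $\mathcal B^N$-orbit. Let $M'$ be the set where no radical vanishes and $\Phi(gy)\ne\Phi(y)$ for all $g\notin K$. It is open, and it is dense by (i) and (iii). So Lemma 1 applies. The image is also closed in $\mathcal F^{-1}(D)$, because $X\to D$ is proper. ∎

**Lemma 2.** *Let $p_{i\gamma}$ and $p'_{i\gamma}$ be two collections of continuous radicands. Suppose that homeomorphisms $h_i(\,\cdot\,;\mathbf f):J_i\to J_i'$ depend continuously on $\mathbf f$ and satisfy $\operatorname{sgn}p_{i\gamma}=\operatorname{sgn}(p'_{i\gamma}\circ h_i)$. Then $X$ and $X'$ are equivariantly homeomorphic over $D$.*

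*Proof.* Send $s_i$ to $h_i(s_i)$ and $R_{i\gamma}$ to $\operatorname{sgn}(R_{i\gamma})\,|p'_{i\gamma}(h_i(s_i))|^{1/2}$. This map is continuous, since the second factor vanishes wherever the first one jumps. The inverse has the same form. ∎

Thus the foliation depends only on $\ker C$ and on the arrangement of the roots, whatever their multiplicities.

### 2.3. Computation of the Betti numbers

Let $\chi$ belong to the row space $\operatorname{Row}C$. Denote by $m_i(\chi)$ the number of points of $I_i$ at which some radical $R_{i\gamma}$ with $\chi_{i\gamma}=1$ vanishes. Put $q_0(z)=1$ and $q_m(z)=(m-1)z$ for $m\ge1$.

**Theorem 2.** *Let $L$ be the integral surface over a tame box, that is, the image under $\Phi$ of the fibre of $X$ over $\mathbf f^0$. Then*
$$
\sum_k\dim H_k(L;\mathbb Q)\,z^k=\sum_{\chi\in\operatorname{Row}C}\ \prod_{i=1}^n q_{m_i(\chi)}(z). \tag{2.4}
$$

*Proof.* The fibre of $X$ over $\mathbf f^0$ is a product of graphs $X_i$ lying over the $I_i$. By Theorem 1, $L$ is the quotient of this product by $K$. So $H_*(L;\mathbb Q)$ is the $K$-invariant part of $\bigotimes H_*(X_i;\mathbb Q)$. It is the sum of the isotypic parts of those characters of $\mathcal B^N$ that are trivial on $K$. These characters form $K^\perp=\operatorname{Row}C$.

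Subdivide $I_i$ by the zeros of the radicands. The cells of $X_i$ over a given cell form one orbit. Its stabilizer is generated by the sign changes of the radicals vanishing on that cell. The orbit contributes one generator to the $\chi$-isotypic chain complex if $\chi$ is trivial on the stabilizer, and none otherwise. This complex is therefore the chain complex of $I_i$ relative to $m_i(\chi)$ points. Its Poincaré polynomial is $q_{m_i(\chi)}$. ∎

**Remark 1.** The constant term of (2.4) counts the vectors of $\operatorname{Row}C$ that vanish on the second group. It equals $2^{\operatorname{rank}C-\operatorname{rank}C''}$, which is the number $2^{P-Q}$ of [1, Theorem 2].

## 3. Reduction to canonical form

### 3.1. Chain atoms

From now on, the roots of $V_i(\,\cdot\,;\mathbf f^0)$ on $I_i$ have multiplicity at most two. We make two preliminary reductions.

First, fix the signs of the radicals of the first group. This selects one leaf over $\Pi$ and replaces $K$ by $\ker C''$.

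Second, factor each remaining radicand into a positive function and one linear or quadratic factor for each of its zeros on $I_i$. These factors are coprime, so they depend smoothly on $\mathbf f$. Take their square roots as new radicals. This amounts to repeating columns of $C''$ and does not change the quotient by the kernel. We keep the letters $X$ and $K$ for the resulting space and group.

A simple root can lie only at an end of $I_i$. A double root is of one of three kinds, and each kind carries a function $\eta(\mathbf f)$ vanishing at $\mathbf f^0$.

- A *double end* has two radicands $s-e'$ and $s-e''$, or their negatives. Here $\eta=e''-e'$.
- An *interior root* has one radicand $(s-c)^2-\eta$.
- If $I_i$ is a point, there are either two radicands $s-e'$ and $e''-s$, with $\eta=e''-e'$, or one radicand $\eta-(s-c)^2$.

Condition (i) gives $d\eta\neq0$ in each case.

**Definition 2.** The box is *non-splitting* if, for each $i$, all the functions $\eta$ of the variable $s_i$ vanish on the same hypersurface. It is *simple* if each $I_i$ contains at most one double root.

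For each variable that has a double root, let $\varepsilon_i$ be one of its functions $\eta$. Apply (i) at a point where all these variables are at the chosen roots. It shows that the $d\varepsilon_i$ are independent. Complete these functions to coordinates $\varepsilon_1,\dots,\varepsilon_n$ on $D$, and shrink $D$ to a cube in these coordinates.

**Definition 3.** A *chain atom* is a surface $Y=\{(\varepsilon,s,R):|\varepsilon|<\varepsilon_0,\ R_\gamma^2=p_\gamma\}$, with $\varepsilon_0$ small, foliated by the levels of $\varepsilon$. For some integer $l\ge1$, its radicands are:

- either $s$, or the pair $s,\ s-\varepsilon$;
- $(s-j)^2\pm\varepsilon$ for $j=1,\dots,l-1$, with any signs;
- either $l-s$, or the pair $l-s,\ l-s-\varepsilon$.

The two discs with radicands $\{s,\varepsilon-s\}$ and $\{\varepsilon-s^2\}$ are also called chain atoms. The group $G(Y)$ consists of the changes of an even number of signs.

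The function $\varepsilon$ is a Morse function on $Y$. The discs are the atom $\mathsf A$. The chain atom with radicands $s,1-s$ is an annulus $\mathsf O$, and $G(\mathsf O)$ rotates it by $\pi$. All other chain atoms are saddle atoms.

Call the sign change of the two radicals of a double end, or of the first disc, a *half-turn*. It acts as $w\mapsto-w$ in the local coordinate $w=R_1+\mathrm iR_2$. Half-turns are the only nonzero elements of $G(Y)$ with fixed points, because two radicals vanish together nowhere else.

**Lemma 3.** *For a non-splitting tame box, $X$ is equivariantly homeomorphic over $D$ to a product $Y_1\times\dots\times Y_n$ of chain atoms, and $K\subset\prod G(Y_i)$.*

*Proof.* Each function $\eta$ of the variable $s_i$ equals $\pm m\varepsilon_i$ with a smooth $m>0$. At a double end the sign can be changed by exchanging the two radicals.

Define $h_i$ near a simple end as a translation. Near a double left end put $h_i=(s-e')/m$, and proceed in the same way at a right end or a point. Near the $j$-th interior root put $h_i=j+(s-c)/\sqrt m$. Interpolate linearly and apply Lemma 2. The inclusion holds because $K$ preserves each $v_i$. ∎

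**Theorem 3.** *Up to equivalence, the singularities of non-splitting tame boxes with at most double roots are exactly the quotients*
$$
(Y_1\times\dots\times Y_n)/K, \tag{3.1}
$$
*where the $Y_i$ are chain atoms and $K\subset\prod G(Y_i)$ acts freely. Each such quotient occurs in an algebraically solvable system whose singular points are non-degenerate.*

*Proof.* Theorem 1 and Lemma 3 give the form (3.1), except for freeness.

Suppose that $K$ contains a half-turn of one factor. Dividing by it replaces the two radicals by their product. A double end then becomes a simple end, by Lemma 2 applied to the radicand $s-\max(0,\varepsilon)$. The first disc becomes the second. After finitely many such steps, $K$ contains no half-turn.

Now suppose that some nonzero $g\in K$ has a fixed point. Each of its components is zero or a half-turn. Choose such a $g$ with the least number $d$ of nonzero components. Then $d\ge2$. Take a fixed point of $g$ whose other $n-d$ coordinates have trivial stabilizers. By minimality, its stabilizer in $K$ is $\{0,g\}$.

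Near this point the quotient is the product of $\mathbb R^{2n-2d}$ and the cone over $\mathbb{RP}^{2d-1}$. Its local homology in degree $2n-2d+2<2n$ is $H_1(\mathbb{RP}^{2d-1})=\mathbb Z_2$. This is impossible, since the quotient is an open subset of $\mathcal P$. So $K$ acts freely.

Conversely, let a free quotient (3.1) be given. As in (2.3), $ds\wedge d\varepsilon/\prod R_\gamma$ is a $G(Y)$-invariant area form on $Y$. With a suitable sign of this form, the Hamiltonian flow of $\varepsilon$ satisfies $\dot s=\prod R_\gamma$. Hence (3.1) is a symplectic manifold, and the Hamiltonian $\sum\varepsilon_i$ has the commuting integrals $\varepsilon_i$ and separates as in (2.1). The singular points are non-degenerate because the $\varepsilon_i$ are Morse functions.

The $K$-invariant polynomials are generated by the $\varepsilon_i$, the $s_i$ and the monomials with exponents in $K^\perp$. Since the action is free, these generators embed the quotient smoothly in a Euclidean space. Take them as the phase variables. Then (i)–(iv) hold, and the Boolean matrix has kernel $K$. ∎

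### 3.2. Saddle singularities of rank zero

For a simple box, each factor in (3.1) is $\mathsf O$, $\mathsf A$, or one of the two atoms in Table 1. We write these two on the cylinder with coordinates $(\theta\bmod2\pi,\ y)$ and identify $G(Y)$ with $\mathcal B^2$.

*Table 1*

| Atom | Radicands | Radicals | $\varepsilon$ | $(1,0)$ | $(0,1)$ | $(1,1)$ |
|---|---|---|---|---|---|---|
| $\mathsf C_2$ | $s,\ s-\varepsilon,\ 1-s$ | $\sin\theta,\ y,\ \cos\theta$ | $\sin^2\theta-y^2$ | $(\theta+\pi,y)$ | $(\pi-\theta,-y)$ | $\sigma:(-\theta,-y)$ |
| $\mathsf P_4$ | $s,\ (s-1)^2-\varepsilon,\ 2-s$ | $\sqrt2\sin\theta,\ y,\ \sqrt2\cos\theta$ | $\cos^22\theta-y^2$ | $(-\theta,-y)$ | $(\pi-\theta,-y)$ | $\rho:(\theta+\pi,y)$ |

The singular leaf of $\mathsf C_2$ has two vertices joined by four edges. That of $\mathsf P_4$ is a cycle of four vertices with doubled edges. In both cases $G(Y)$ acts freely on the edges. The only half-turn is $\sigma$.

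Each of the two atoms has a leaf-preserving homeomorphism that interchanges $(1,0)$ and $(0,1)$ by conjugation. For $\mathsf P_4$ it is $\theta\mapsto\theta+\pi/2$. For $\mathsf C_2$ it is the exchange of the first two radicals together with $\varepsilon\mapsto-\varepsilon$ (Lemma 2).

From the table we read off the quotients:

- $\mathsf C_2/(1,0)=\mathsf B$, whose singular leaf is a figure eight;
- $\mathsf P_4/(1,0)=\mathsf D_1$, whose singular leaf is a chain of three circles;
- $\mathsf P_4/\rho=\mathsf C_2$, and in the coordinate $2\theta-\pi/2$ the remaining involution is $(0,1)$.

**Definition 4.** A *code* is a word of $n$ letters $\mathsf C,\mathsf P$ together with a subspace $K\subset(\mathcal B^2)^n$. It is required that $K$ contain no nonzero sum of the vectors $\sigma_i$ of the blocks $\mathsf C$, and no vector $\rho_j$ of a block $\mathsf P$. Two codes are *equivalent* if they differ by a permutation of the blocks, with their letters, and by exchanges of the two coordinates within blocks.

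A code defines a free quotient (3.1) with factors $\mathsf C_2$ and $\mathsf P_4$. Let $K_i$ be the intersection of $K$ with the $i$-th block, and let $K_i'$ be the projection of $K$ to that block. The group $H_i=K_i'/K_i$ acts on the atom $Y_i/K_i$. Up to the exchange of coordinates there are twelve possibilities, listed in Table 2.

*Table 2*

| Letter | $K_i$ | $Y_i/K_i$ | $H_i$ |
|---|---|---|---|
| $\mathsf C$ | $0$ | $\mathsf C_2$ | $0,\ \langle\sigma\rangle,\ \langle\nu\rangle,\ \mathcal B^2$, where $\nu=(1,0)$ |
| $\mathsf C$ | $\langle(1,0)\rangle$ | $\mathsf B$ | $0,\ \langle\beta\rangle$ |
| $\mathsf P$ | $0$ | $\mathsf P_4$ | $0,\ \langle\rho\rangle,\ \langle\mu\rangle,\ \mathcal B^2$, where $\mu=(1,0)$ |
| $\mathsf P$ | $\langle(1,0)\rangle$ | $\mathsf D_1$ | $0,\ \langle\delta\rangle$ |

Here $\beta$ and $\delta$ generate $\mathcal B^2/K_i$. The involutions $\sigma$ and $\beta$ fix the vertices, and the other four act freely.

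The twelve cases are distinguished by the graph of the singular leaf together with the action of $H_i$. Indeed, the four graphs are different. On $\mathsf C_2$, only $\sigma$ fixes the vertices. On $\mathsf P_4$, only $\rho$ sends each vertex to the non-adjacent one.

**Theorem 4.** *The saddle singularities of rank zero of simple tame boxes are exactly those defined by codes. For two codes the following are equivalent:*

(a) *the codes are equivalent;*

(b) *the singularities are equivalent;*

(c) *the singular leaves are homeomorphic.*

*The number $N_n$ of these singularities satisfies $\log_2N_n=n^2+O(n\log n)$.*

*Proof.* By Theorem 3, the singularities in question are the free quotients with all factors $\mathsf C_2$ or $\mathsf P_4$. Freeness means that $K$ contains no nonzero sum of the $\sigma_i$. If $\rho_j\in K$, divide by it, which replaces the letter $\mathsf P$ by $\mathsf C$. This leads to a code.

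The homeomorphisms described after Table 1 give (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear.

Assume (c). The universal covering of each leaf is a product $T_1\times\dots\times T_n$ of 4-valent trees. At a point with exactly $k$ coordinates at vertices, the $n$-th local homology group has rank $3^k$. So a lift of the homeomorphism preserves the product cell structure.

Two edges at a vertex belong to different factors exactly when they span a square. Opposite edges of a square belong to the same factor. Hence, after renumbering, the lift acts on cells as a product of tree isomorphisms.

The lift conjugates the two deck groups. Consider the deck transformations that act trivially on every tree except $T_i$. Since each $G(Y_j)$ acts freely on edges, these transformations are the lifts of elements of $K_i$. The quotient of $T_i$ by them is the graph of $Y_i/K_i$. So the tree isomorphisms descend to these graphs, and their product identifies the two groups
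$$
\Gamma=K\Big/\prod K_i\ \subset\ \prod H_i .
$$

By Table 2, the two codes have the same letters and, after exchanges, the same subgroups $K_i\subset K_i'$. The induced automorphism of $H_i$ is trivial if $|H_i|\le2$. If $H_i=\mathcal B^2$, it fixes $\sigma$ or $\rho$, so it is the identity or the exchange. After further exchanges the two groups $\Gamma$ coincide. Then their preimages $K$ coincide too, which proves (a).

It remains to count. The number of $k$-dimensional subspaces of $\mathcal B^{2n}$ lies between $2^{k(2n-k)}$ and $4\cdot2^{k(2n-k)}$. Hence $N_n\le4(n+1)(2n+1)2^{n^2}$.

For the lower bound take the word $\mathsf P\dots\mathsf P$. A given nonzero vector lies in a fraction less than $2^{-n}$ of the $n$-dimensional subspaces. Since $n2^{-n}\le1/2$, at least half of these subspaces are codes. An equivalence class has at most $2^nn!$ members, so $N_n\ge2^{n^2-1}/(2^nn!)$. ∎

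### 3.3. Explicit lists

The *complexity* of a singularity of rank zero is the number of equilibria on its leaf. For (3.1), these are the images of the products of vertices.

**Theorem 5.** *For $n=2$, the singularities of simple tame boxes at critical leaves are exactly the following.*

(a) *In rank one: the 3-atoms $\mathsf A,\mathsf B,\mathsf C_2,\mathsf D_1,\mathsf P_4,\mathsf A^*,\mathsf A^{**}$, multiplied by an interval.*

(b) *In rank zero with an elliptic factor: $\mathsf A\times Y$, where $Y\in\{\mathsf A,\mathsf B,\mathsf C_2,\mathsf D_1,\mathsf P_4\}$.*

(c) *The 33 pairwise non-equivalent saddle–saddle singularities of Table 3. The numbers of them with complexity $1,2,4,8,16$ are $4,11,12,5,1$ respectively.*

*Table 3*

| $\Gamma$ | Singularities | Number |
|---|---|---|
| $0$ | products of two of the atoms $\mathsf B,\mathsf C_2,\mathsf D_1,\mathsf P_4$ | 10 |
| $\mathbb Z_2$ | quotients by an unordered pair of the involutions $\beta,\sigma,\nu,\delta,\rho,\mu$, except $\beta\beta,\beta\sigma,\sigma\sigma$ | 18 |
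| $\mathbb Z_2^2$ | one quotient of $\mathsf C_2\times\mathsf C_2$, two of $\mathsf C_2\times\mathsf P_4$, two of $\mathsf P_4\times\mathsf P_4$ | 5 |

*Proof.* Divide (3.1) by the intersections of $K$ with the two factors. The remaining group $\Gamma$ is the graph of an isomorphism $H_1\to H_2$.

In (a), the second factor is $\mathsf O$, so $\Gamma$ is trivial or rotates $\mathsf O$ by $\pi$. Suppose that it acts on the first factor by a free involution. Then we get an oriented circle bundle over a surface with boundary. This bundle is trivial, and its base is again one of the listed atoms. The involutions $\beta$ and $\sigma$ give $\mathsf A^*$ and $\mathsf A^{**}$, by the definition of these atoms. The half-turn of the disc gives a solid torus foliated by concentric tori, which is $\mathsf A$.

In (b), $\Gamma$ rotates the disc and so must act freely on the other factor. The resulting disc bundle is trivial for the same reason.

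In (c), we apply Theorem 4 and Table 2. For $\Gamma=0$ there are $\binom52=10$ pairs. For $\Gamma=\mathbb Z_2$ there are $\binom72=21$ pairs, and three of them do not act freely. For $\Gamma=\mathbb Z_2^2$ there are three pairs of atoms. For each pair there are two classes of isomorphisms, according to whether the two vectors $(1,1)$ correspond. Only the class matching $\sigma$ with $\sigma$ is not free. The complexity is the product of the numbers of vertices divided by $|\Gamma|$. ∎

**Proposition 1.** *For $n=2,3,4$, simple tame boxes produce exactly $4$, $31$ and $598$ saddle singularities of rank zero and complexity one.*

*Proof.* Consider a code with $c$ letters $\mathsf C$. Its complexity is $2^c4^{n-c}/|K|$. This equals one exactly when $K$ is a complement to $\langle\sigma_i\rangle=\mathcal B^c$. Such a $K$ is the graph of a linear map $\varphi$ with values in $\mathcal B^c$. The map is defined on the span of the blocks $\mathsf P$ and of the vectors $(1,0)_i$ of the blocks $\mathsf C$.

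An exchange in a block $\mathsf C$ alters only the coefficient of $\sigma_i$ in $\varphi((1,0)_i)$. So we make these coefficients zero. What remains is a directed graph without loops on $c$ vertices and, for each letter $\mathsf P$, an unordered pair of vectors of $\mathcal B^c$. The two vectors are distinct because $\rho_j\notin K$. These data are taken up to permutations of equal letters.

There are $3,16,218$ directed graphs on $2,3,4$ unlabelled vertices. Burnside's lemma gives the following sums over $c=n,\dots,1$:
$$
3+1=4,\qquad 16+\frac{4\cdot6+2\cdot2}{2}+1=31,
$$
$$
218+\frac{64\cdot28+3\cdot8\cdot8+2\cdot4\cdot1}{6}+\frac{4\cdot21+2\cdot5}{2}+1=598. \qquad∎
$$

So exactly one of the 32 singularities in Kalashnikov's list [4, Theorem 9.13] cannot arise from a simple tame box.

The same description gives the $r$-marks of the Fomenko–Zieschang invariant [4, Ch. 4]. Each end of an edge of the molecule has a distinguished cycle. It is the vanishing cycle for the atom $\mathsf A$, and the Seifert fibre for a saddle atom. The mark is $\infty$ if the two cycles are parallel. Otherwise it is a reduced fraction modulo 1 whose denominator is the absolute value of their intersection index.

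**Proposition 2.** *Let $n=2$, and let an edge of a molecule, together with its two atoms, lie over simple tame boxes. Then its mark $r$ is $0$, $1/2$ or $\infty$.*

*Proof.* Each torus of the edge is $(S^1\times S^1)/K$, where $K\subset\mathcal B^2$ acts by half-periods. The classes of the two coordinate cycles are locally constant along the edge. By the proof of Theorem 5(a), each distinguished cycle is a coordinate cycle.

If it is the same cycle at both ends, then $r=\infty$. Otherwise the intersection index is $\pm2$ for $K=\langle(1,1)\rangle$, and $r=1/2$. For the other four subgroups the torus is the product of its coordinate cycles, and $r=0$. ∎

### 3.4. Collisions of separated variables

In classical problems two segments $I_1,I_2$ often have a common double end, with the same roots $e',e''$. The coefficients in (2.2) then have poles at $s_1=s_2$, and condition (i) fails there. We treat this case for simple boxes. After factorization, the radicals of the pair are
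$$
R_1=\sqrt{s_1-e'},\quad Q_1=\sqrt{s_1-e''},\quad R_2=\sqrt{e'-s_2},\quad Q_2=\sqrt{e''-s_2},
$$
together with the radicals $E_1,E_2$ of the two simple ends.

Put $\varepsilon=e''-e'$ and $\Delta=s_1-s_2$, so that $\Delta=R_1^2+R_2^2=Q_1^2+Q_2^2$. Near $\Delta=0$ define
$$
\zeta=\frac{(R_1+\mathrm iR_2)(Q_1+\mathrm i\kappa Q_2)}{\Delta},\qquad \kappa=\operatorname{sgn}(E_1E_2),\qquad|\zeta|=1.
$$
Let $\widetilde X$ be obtained from $X$ by taking the closure of the graph of $\zeta$ there. Each point with $\Delta=0$ is replaced by a circle. Let $\iota$ be the simultaneous sign change of $R_1,Q_1,R_2,Q_2$. If there are several colliding pairs, we do this for each of them.

**Definition 5.** A simple box with colliding pairs is *resolvable* if:

- conditions (i)–(iv) hold away from the collisions;
- the functions $\varepsilon$, one for each pair and one for each other double root, have independent differentials;
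- $\iota\in K$ for each pair;
- possibly after replacing $Q_2$ by $-Q_2$, the map $\Phi$ extends continuously to $\widetilde X$, with finite fibres and with property (ii).

**Lemma 4.** *For one pair, taken over the $\varepsilon$-axis, $\widetilde X/\iota$ is homeomorphic to $\mathsf C_2\times S^1$ by a map preserving $\varepsilon$. Let $u$ change an even number of signs for each variable. Then $u$ rotates $S^1$ by $\pi u(E_1)$ and acts on the three radicals of $\mathsf C_2$ by the vector*
$$
\bigl(u(R_1)\oplus u(R_2)\oplus u(E_2),\ \ u(R_1)\oplus u(R_2)\oplus u(E_1),\ \ u(E_1)\oplus u(E_2)\bigr). \tag{3.2}
$$

*Proof.* Apply Lemma 2 with the translation by $-e'$ near the common end. This preserves $\zeta$ and reduces us to $e'=0$, $E_1^2=1-s_1$, $E_2^2=1+s_2$. Let $A_1=\sqrt{1+s_1}$ and $A_2=\sqrt{1-s_2}$ be positive. We use the classical sphero-conical coordinates:
$$
\mathbf q=\Bigl(\tfrac{E_1A_2}{\sqrt2},\ R_1R_2,\ \tfrac{E_2A_1}{\sqrt2}\Bigr),
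$$
$$
\mathbf n_1=\tfrac1{\sqrt\Delta}\Bigl(-\tfrac{R_1A_1A_2}{\sqrt2},\ R_2E_1A_1,\ \tfrac{R_1E_1E_2}{\sqrt2}\Bigr),\qquad
\mathbf n_2=\tfrac1{\sqrt\Delta}\Bigl(\tfrac{R_2E_1E_2}{\sqrt2},\ R_1E_2A_2,\ -\tfrac{R_2A_1A_2}{\sqrt2}\Bigr).
$$
These three vectors are orthonormal. The restriction of the form $x_1^2-x_3^2$ to $\mathbf q^\perp$ has the matrix $\operatorname{diag}(s_1,s_2)$ in the basis $\mathbf n_1,\mathbf n_2$. Put
$$
\mathbf t=(Q_1\mathbf n_1+Q_2\mathbf n_2)/\sqrt\Delta,\qquad \mathbf l=\mathbf q\times\mathbf t .
$$
Then $l_1^2-l_3^2=(Q_1^2s_2+Q_2^2s_1)/\Delta=\varepsilon$.

The unit vector $\mathbf q$ determines $s_i$ and $E_i$, and it determines $(R_1,R_2)$ up to a common sign. For $\Delta\ne0$, the vector $\mathbf t$ then determines $(Q_1,Q_2)$. As $\Delta\to0$,
$$
\mathbf t\to\bigl(-\operatorname{Re}\zeta/\sqrt2,\ E_1\operatorname{Im}\zeta,\ \kappa\operatorname{Re}\zeta/\sqrt2\bigr).
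$$
So each added circle maps bijectively onto the unit tangent circle at $\mathbf q$. We obtain a continuous proper bijection, hence a homeomorphism, from $\widetilde X/\iota$ onto the set of orthonormal pairs $(\mathbf q,\mathbf t)$ with $|l_1^2-l_3^2|<\varepsilon_0$.

The vectors $\mathbf l$ fill a surface on which $l_1^2=s$, $\ l_3^2=s-\varepsilon$ and $l_2^2=1-2s+\varepsilon$. By Lemma 2 this surface is $\mathsf C_2$. Let $\mathbf w$ be the unit vector along $\mathbf l\times(1,0,0)$, and write $\mathbf q=\mathbf w\cos\vartheta+(\mathbf l\times\mathbf w)\sin\vartheta$. Then $(\mathbf l,\vartheta)$ identifies our space with $\mathsf C_2\times S^1$.

By the formulas above, $u$ acts on both $\mathbf q$ and $\mathbf t$ by the diagonal matrix $g$ with entries
$$
g_1=(-1)^{u(E_1)},\qquad g_2=(-1)^{u(R_1)\oplus u(R_2)},\qquad g_3=(-1)^{u(E_2)}.
$$
Hence $\mathbf l\mapsto(\det g)\,g\mathbf l$, which gives (3.2). Also $\mathbf w\mapsto g_1g\mathbf w$ and $\mathbf l\times\mathbf w\mapsto g_1g(\mathbf l\times\mathbf w)$. So $\vartheta$ is shifted by $\pi u(E_1)$. ∎

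**Theorem 6.** *The singularity of a resolvable box is equivalent to that of a simple tame box. It is found by replacing each colliding pair by $\mathsf C_2\times\mathsf O$ and transforming $K$ as in Lemma 4. In particular, Theorems 4 and 5 and Proposition 1 remain true when resolvable boxes are admitted.*

*Proof.* Choose the coordinates $\varepsilon_i$ on $D$ as before. Assign to each pair its function $\varepsilon$ and one of the complementary coordinates. By Lemmas 3 and 4, the quotient of $\widetilde X$ by the involutions $\iota$ is a product of atoms $\mathsf O,\mathsf A,\mathsf C_2,\mathsf P_4$.

The group $K$, taken modulo these involutions, acts on the product as a subgroup of $\prod G(Y_i)$. It therefore preserves orientation, and Lemma 1 applies. The rest of the proofs of Theorems 1 and 3 is unchanged. ∎

## 4. Application to the Chaplygin–Sretensky case

The topology of this problem is known [1, §4.1]. We use it to show how the hypotheses are checked and how the atoms are computed without counting neighbouring tori.

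Let $h,k$ be the integral constants, and let the gyrostatic momentum satisfy $0<\lambda<2$. Put
$$
W(w)=w(w-\lambda)^2-2(h+1)w-2k,\qquad W_*(w)=W(w)+4w .
$$
The four radicals are given by $a^2=-W(s_1)$, $b^2=W_*(s_1)$, $c^2=W(s_2)$, $d^2=-W_*(s_2)$. With $\Delta=s_1-s_2$, the solution in [1] is
$$
\omega_1=\frac{ad+bc}8,\quad \omega_2=\frac{bd-ac}8,\quad \omega_3=s_1+s_2-\lambda,\quad
\alpha_2=-\frac{ab+cd}{2\Delta},\quad \alpha_3=\frac{ad-bc}{2\Delta}.
$$
The variable $\alpha_1$ is found from the energy integral. The separated equations are $\dot s_1=-ab/(2\Delta)$ and $\dot s_2=-cd/(2\Delta)$, which is (iv). The group $K$ is defined by
$$
u(a)=u(b)=u(c)=u(d).
$$

Since $s_1s_2=-4(\omega_1^2+\omega_2^2)$ and $s_1\ge s_2$, the phase point determines $\mathbf s$. This gives (ii). The values $\omega_1,\alpha_3$ determine $ad$ and $bc$. Wherever $\omega_2\ne0$ and no radical vanishes, $\omega_2$ then determines $ac$. This gives (iii).

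We label the segments of the bifurcation diagram as in [1].

**The segment I–3$_*$.** Here $I_1$ starts at a simple root of $W_*$, contains a double root of $W_*$, and ends at a root of $W$. Both ends of $I_2$ are roots of $W$. Condition (i) holds because $\partial W_*/\partial k\ne0$.

The row space consists of the even subsets of $\{a,b,c,d\}$. The subsets $\varnothing,ab,bd,cd,bc,abcd$ contribute $1,2z,z,z,z^2,2z^2$ to (2.4), while $ac$ and $ad$ contribute zero. The Poincaré polynomial is therefore $1+4z+3z^2$.

After the factorizations $b=b'b''$ and $c=c'c''$, the group $K$ is generated by the sign changes $\{b',b''\}$ and $\{c',c''\}$. The first is $\mu$ on $\mathsf P_4$, and the second rotates $\mathsf O$. So the atom is $\mathsf D_1$.

**The segments 5–7$_*$ and 5–6$_*$.** Here $k=0$, with $\lambda^2/2-1<h<1$ and $1<h<\lambda^2/2+1$ respectively. The numbers $m=2(h+1)-\lambda^2$ and $m_*=\lambda^2-2(h-1)$ are positive. A root $e'$ of $W$ and a root $e''$ of $W_*$ cross at zero, and
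$$
\partial(e''-e')/\partial k=2/m+2/m_*\ne0 .
$$
There is one box on the first segment and there are two on the second. Table 4 gives the factorizations, up to positive factors.

*Table 4*

| Box | $a,\ b,\ c,\ d$ | Generators of $K$ | Atom |
|---|---|---|---|
| 5–7$_*$ | $R_1E_1,\ Q_1,\ R_2E_2,\ Q_2$ | $\iota,\ \{R_1,E_1\},\ \{R_2,E_2\}$ | $\mathsf A^*$ |
| 5–6$_*$, $0\in I_1$ | $R_1,\ Q_1E_1,\ R_2E_2,\ Q_2$ | $\iota,\ \{Q_1,E_1\},\ \{R_2,E_2\}$ | $\mathsf B$ |
| 5–6$_*$, $0\notin I_1$ | $a,\ b,\ R_2E_2,\ Q_2$ | $\{R_2,E_2\},\ \{R_2,Q_2,a,b\}$ | $\mathsf A^*$ |

The first two boxes have a collision. Replace $Q_2$ by $-Q_2$. Then, as $\Delta\to0$,
$$
(\alpha_2,\alpha_3)\to\tfrac12\sqrt{mm_*}\,(\pm\operatorname{Re}\zeta,\ \pm\operatorname{Im}\zeta),
$$
where the signs depend only on those of $E_1,E_2$. So $\Phi$ extends continuously and is injective on each added circle. Both boxes are resolvable.

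By Lemma 4, the element $\{R_2,E_2\}$ acts as $(0,1)$ on $\mathsf C_2$ and does not rotate the circle. Dividing by it gives $\mathsf B\times S^1$. In the first box, $\{R_1,E_1\}$ acts as $(1,0)$ and rotates the circle. It induces $\beta$, and we get $\mathsf A^*$. In the second box, $\{Q_1,E_1\}$ acts as $(0,1)$ and rotates the circle. It induces a pure rotation, and we get $\mathsf B$.

The third box is tame. Its first generator turns $\mathsf C_2$ into $\mathsf B$. Its second generator acts as $\beta$ and rotates $\mathsf O$, so the atom is $\mathsf A^*$.

These results agree with [1]. On the segment 5–6$_*$, the count of tori in [1] shows that one of the two critical surfaces is twisted. Table 4 also shows which one.

**Remark 2.** We have not treated unbounded boxes, or superstructures whose coefficients are unbounded as functions of $\mathbf f$. Both occur at the critical leaves of the Kovalevskaya top written in Kovalevskaya's variables. Collisions are treated only for simple boxes. For non-simple boxes, Theorem 3 lists the non-splitting singularities, but we do not decide which members of that list are equivalent.

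## References

1. M. P. Kharlamov, Topological analysis and Boolean functions. I. Methods and application to classical systems, *Nelin. Dinam.* **6**:4 (2010), 769–805; arXiv:1309.7177.
2. M. P. Kharlamov, Topological analysis and Boolean functions. II. Application to new algebraic solutions, *Nelin. Dinam.* **7**:1 (2011), 25–51; arXiv:1309.7180.
3. S. S. Nikolaenko, Topology of algebraically separable integrable systems, *Chebyshevskii Sb.* **26**:2 (2025), 198–217.
4. A. V. Bolsinov, A. T. Fomenko, *Integrable Hamiltonian Systems: Geometry, Topology, Classification*, Chapman & Hall/CRC, 2004.
5. Nguyen Tien Zung, Symplectic topology of integrable Hamiltonian systems, I: Arnold–Liouville with singularities, *Compositio Math.* **101** (1996), 179–215.
6. A. A. Oshemkov, Classification of hyperbolic singularities of rank zero of integrable Hamiltonian systems, *Mat. Sb.* **201**:8 (2010), 63–102.
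7. A. A. Oshemkov, Saddle singularities of complexity 1 of integrable Hamiltonian systems, *Vestnik Moskov. Univ. Ser. 1 Mat. Mekh.* (2011), no. 2, 10–20.
8. E. A. Kudryavtseva, A. A. Oshemkov, Structurally stable non-degenerate singularities of integrable systems, arXiv:2112.00130.
9. A. I. Suciu, The rational homology of real toric manifolds, arXiv:1302.2342 (a report on joint work with A. Trevisan).
10. S. Choi, H. Park, Multiplication structure of the cohomology ring of real toric spaces, arXiv:1711.04983.
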